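# The connectivity of Morse complexes: a sharp bound and counterexamples to the Scoville–Zaremsky conjecture

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the Morse complex of an $r$-dimensional simplicial complex with $p$ non-maximal faces is $(\lceil p/(r+1)\rceil-2)$-connected. The constant $1/(r+1)$ is best possible for every $r\ge1$. For the $n$-simplex this raises the known connectivity from linear to exponential in $n$. We also disprove the connectivity conjecture of Scoville and Zaremsky in every dimension $r\ge 8$, and prove a corrected form that is optimal up to an absolute constant. Finally, every finite complex is, up to suspension, a homotopy retract of the Morse complex of a 2-complex.

## 1. Introduction

Let $\Delta$ be a finite simplicial complex. Its faces are nonempty, and $|\sigma|$ is the number of vertices of $\sigma$. If $\sigma\subset\tau$ and $|\tau|=|\sigma|+1$, we call $\sigma$ a *facet* of $\tau$ and $\tau$ a *cofacet* of $\sigma$. We call $(\sigma,\tau)$ a *pair*, with *lower end* $\sigma$ and *upper end* $\tau$.

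A *matching* is a set of pairs using each face at most once. Between distinct pairs of a matching, draw an arrow $(\sigma,\tau)\to(\sigma',\tau')$ when $\sigma'$ is a facet of $\tau$. The matching is *acyclic* if the arrows form no directed cycle. Acyclic matchings are the gradient vector fields of Forman's discrete Morse theory. They are the simplices of the *Morse complex* $\mathcal M(\Delta)$ of Chari and Joswig [CJ].

Let $\eta(X)$ be the supremum of all $j$ such that $X$ is $(j-2)$-connected. The empty space has $\eta=0$ and $\tilde H_{-1}=\mathbb Z$. If $\tilde H_i(X)\neq0$, then $\eta(X)\le i+1$.

### Previous results

The homotopy type of $\mathcal M(\Delta)$ is known for paths, cycles and complete graphs [K], and for some other special families [DLS, DS]. For the simplex $\Delta^n$ it is known only for $n\le3$ [CJ, S].

To my knowledge, the best general connectivity bounds are those of Scoville and Zaremsky [SZ]. Let $h(\Delta)$ be the number of edges and $d(\Delta)$ the maximum degree of the Hasse diagram of $\Delta$. They proved the following.

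* $\eta(\mathcal M(\Delta))$ is at least the maximum vertex degree of the 1-skeleton. For $\Delta^n$ this gives $\eta\ge n$, which is still the bound used in [S].
* If $\Delta$ is a graph, then $\eta(\mathcal M(\Delta))\ge h(\Delta)/(2d(\Delta))$.

They conjectured that the second bound holds for every $\Delta$ [SZ, Conjecture 2.8]. They proved the analogous bound for the complex of all matchings. They also verified the connected and simply connected cases of the conjecture by a classification.

### New results

Let $p(\Delta)$ be the number of non-maximal faces of $\Delta$. Let $p_k(\Delta)$ count those with at most $k$ vertices.

**Theorem A.** *For every $\Delta$ and every $k\ge1$,*
$$\eta(\mathcal M(\Delta))\ \ge\ \frac{p_k(\Delta)}{k+1}.$$
*In particular, $\eta(\mathcal M(\Delta))\ge p(\Delta)/(r+1)$ when $\dim\Delta=r\geq1$. For no $r$ can $1/(r+1)$ be replaced by a larger constant.*

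A matching has at most $p(\Delta)$ pairs. So $\eta(\mathcal M(\Delta))\le p(\Delta)$ unless $\mathcal M(\Delta)$ is contractible. Theorem A therefore determines $\eta$ for every non-contractible Morse complex up to the factor $r+1$.

The case $k=1$ shows that if $\Delta$ has no isolated vertices and $\mathcal M(\Delta)$ is not $m$-connected, then $\Delta$ has at most $2m+2$ vertices. A union of $m+1$ disjoint edges attains this bound.

**Theorem B.** *Every complex of dimension $r\geq1$ satisfies*
$$\eta(\mathcal M(\Delta))\ \ge\ \frac1{r+1}\cdot\frac{h(\Delta)}{d(\Delta)}.$$
*For every $r\ge2$ there are arbitrarily large $r$-dimensional complexes with*
$$\eta(\mathcal M(\Delta))\ <\ \frac5{r+1}\cdot\frac{h(\Delta)}{d(\Delta)}.$$
*For $r\ge8$ these complexes satisfy $\eta(\mathcal M(\Delta))<h(\Delta)/(2d(\Delta))$. Hence the Scoville–Zaremsky conjecture is false in every dimension $r\ge8$.*

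The first inequality follows from Theorem A, because $h(\Delta)\le d(\Delta)p(\Delta)$.

**Theorem C.** *For $n\ge1$,*
$$\frac{2^{n+1}-2}{n+1}\ \le\ \eta(\mathcal M(\Delta^n))\ \le\ 2^n-1 .$$
*Moreover, $\eta(\mathcal M(\Delta^n))\ge(4-o(1))2^n/n$.*

The last result shows that, beyond the connectivity range, the topology can be arbitrarily complicated.

**Theorem D.** *For every finite complex $K$ there is a 2-complex $\Delta$ such that an iterated suspension of $K$ is a homotopy retract of $\mathcal M(\Delta)$. In particular, Morse complexes need not be wedges of spheres, and every finite abelian group occurs as a summand of their homology.*

## 2. The lower bound in Theorem A

We use induction on links and deletions, a standard method for independence complexes and complexes of directed trees [M, E]. The difficulty is that one new pair can make many distant pairs unusable by creating long cycles. We avoid it by counting only faces that no gradient path can enter.

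Fix $\Delta$ and $k$.

### 2.1 States

A *state* $s=(M,R)$ consists of an acyclic matching $M$ and a set $R$ of faces not used by $M$. Let $X(s)$ be the complex of matchings $F$ that use only faces in $R$ and for which $M\cup F$ is acyclic. Write $\eta(s)=\eta(X(s))$. A pair is *available* if it is a vertex of $X(s)$.

For $x\in R$ and an available pair $e=(\alpha,\beta)$, put
$$s-x=(M,R\setminus\{x\}),\qquad s/e=(M\cup\{e\},R\setminus\{\alpha,\beta\}).$$
The link of $e$ in $X(s)$ is $X(s/e)$.

A complex $X$ is obtained from the deletion $X-e$ by attaching a cone over the link of $e$. Hence
$$\eta(X)\ge\min\{\eta(X-e),\,1+\eta(\operatorname{lk}_Xe)\}.\tag{1}$$
Pairs using a given face $x$ are mutually non-adjacent in $X(s)$. Deleting them one at a time gives
$$\eta(s)\ge\min\Big\{\eta(s-x),\ 1+\min_{e\text{ uses }x}\eta(s/e)\Big\}.\tag{2}$$
Here and below $e$ ranges over available pairs, and an empty minimum is $\infty$.

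A face $\sigma\in R$ is *live* if

* $|\sigma|\le k$,
* $\sigma$ has a cofacet in $R$, and
* no cofacet of $\sigma$ is an upper end of $M$.

A live face is *free* if it has exactly one cofacet in $R$. Let $\lambda(s)$ be the number of live faces. Put $[\sigma]=1$ if $\sigma$ is live and $[\sigma]=0$ otherwise.

Passing to $s-x$ or $s/e$ never makes a face live. We say it *kills* the faces that cease to be live.

**Lemma 1.** *Let $\sigma$ be free, with cofacet $\tau\in R$. For any matching $F$ on $R$ containing $(\sigma,\tau)$, this pair has no incoming arrow in $M\cup F$.*

*Moreover, let $\{x,y\}=\{\sigma,\tau\}$, in either order. Then $\eta(s)\ge1+\min\eta(s')$, where $s'$ ranges over*

* *the states $s/e$, with $e\ne(\sigma,\tau)$ using $x$;*
* *the states $(s/e)-x$, with $e\neq(\sigma,\tau)$ using $y$.*

*Proof.* An incoming arrow would come from a pair whose upper end is another cofacet of $\sigma$. There is no such pair in $M$ because $\sigma$ is live, and none in $F$ because $\sigma$ is free.

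Delete from $X(s)$ the other pairs using $x$, and then the other pairs using $y$. The links that occur are the listed complexes $X(s')$. What remains is a cone with apex $(\sigma,\tau)$. Apply (1). ∎

For $\tau\in R$, define
$$b(\tau)=\begin{cases}k&\text{if }|\tau|\le k\text{ and }\tau\text{ is not live},\\ k+1&\text{otherwise.}\end{cases}$$
Then
$$|\tau|+[\tau]\le b(\tau)\qquad\text{whenever }|\tau|\le k+1.\tag{3}$$

**Lemma 2.** *Let $e=(\alpha,\beta)$ be available. Passing to $s/e$ kills at most $|\alpha|+[\alpha]+[\beta]$ faces. It also kills at most $\min\{b(\alpha),b(\beta)\}$ faces.*

*Proof.* A killed face other than $\alpha,\beta$ has the form $\beta\setminus v$ or $\alpha\setminus v$ with $v\in\alpha$. If $\alpha\setminus v$ is killed, then $\alpha$ was its only cofacet in $R$, so $\beta\setminus v\notin R$. Each $v$ therefore accounts for at most one killed face. This proves the first bound.

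Nothing is killed if $|\alpha|\ge k+2$. Otherwise the first bound is at most $k+1$, since faces with more than $k$ vertices are not live. It is at most $k$ if $\alpha$ or $\beta$ is a non-live face with at most $k$ vertices. ∎

### 2.2 The induction

To obtain the exact constant we add a correction to $\lambda$. Call $s$ *favourable* if there is a live face $\rho$, called a *witness*, such that

* $|\rho|\le k-1$,
* no cofacet of $\rho$ is live, and
* no free face has fewer vertices than $\rho$.

Put $\Phi(s)=\lambda(s)+1$ if $s$ is favourable, and $\Phi(s)=\lambda(s)$ otherwise.

**Lemma 3.** *Suppose $\tau\in R$ has a free facet, and no free face has fewer than $|\tau|-1$ vertices. Then $\eta(s)\ge1+\min\eta(s')$ over some family of states $s'=(M',R')$ with $|R'|<|R|$ and*
$$\Phi(s')\ge\lambda(s)-b(\tau).$$

*Proof.* We have $|\tau|\le k+1$, so (3) applies.

*Case 1: $\tau$ has exactly one free facet $\sigma$.* Apply Lemma 1 with $x=\tau$. Lemma 2 handles the states $s/e$ with $e$ using $\tau$.

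The other states are $(s-\tau)/e$ with $e=(\rho,\sigma)$. Removing $\tau$ kills $1+[\tau]$ faces, one of which is $\sigma$. By Lemma 2, adding $e$ then kills at most $|\rho|+1=|\tau|-1$ more. By (3), the total is at most $b(\tau)$.

*Case 2: $\tau$ has at least two free facets.* Call a live face *thin* if it has exactly two cofacets in $R$ and both are facets of $\tau$. If there is exactly one thin face, and some free facet of $\tau$ does not contain it, let $\sigma$ be such a facet. Otherwise let $\sigma$ be any free facet of $\tau$.

Apply Lemma 1 with $x=\sigma$. For $e=(\rho,\sigma)$, passing to $s/e$ kills at most $|\rho|+2=|\tau|\le b(\tau)$ faces.

Now consider $s'=(s/e)-\sigma$, where $e$ uses $\tau$. Passing to $s/e$ kills at most $b(\tau)$ faces, including $\sigma$. We are done unless removing $\sigma$ then kills a further face $\rho$.

Such a $\rho$ is a facet of $\sigma$, and by hypothesis it was not free in $s$. So $e$ removed its only other cofacet in $R$. Hence $e=(\sigma',\tau)$ for some $\sigma'$, and $\rho=\sigma\cap\sigma'$ is thin in $s$. In particular $\rho$ is unique, and
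$$\lambda(s')\ge\lambda(s)-b(\tau)-1 .$$
There are two possibilities.

(a) *There is another thin face $\rho'$.* Its two cofacets are not both in $\{\sigma,\sigma'\}$, so $\rho'$ is live in $s'$. Its remaining cofacets are facets of the upper end $\tau$, so they are not live in $s'$. Also $|\rho'|=|\tau|-2\le k-1$. Smaller faces have lost no cofacets, so none of them is free. Thus $s'$ is favourable, and $\Phi(s')\ge\lambda(s)-b(\tau)$.

(b) *The face $\rho$ is the only thin face.* By the choice of $\sigma$, every free facet of $\tau$ contains $\rho$. So the free facets of $\tau$ are exactly $\sigma$ and $\sigma'$. By Lemma 1, the pair $(\sigma',\tau)$ cannot lie on a cycle. Therefore $X(s')=X(s'')$, where
$$s''=(M,R\setminus\{\sigma,\sigma',\tau\}).$$
Passing from $s$ to $s''$ kills only $\sigma,\sigma',\rho$ and possibly $\tau$. Since $\rho$ is nonempty, $|\tau|\ge3$, so (3) gives $3+[\tau]\le b(\tau)$. Use $s''$ in place of $s'$. ∎

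**Proposition 4.** *Every state satisfies $(k+1)\eta(s)\ge\Phi(s)$.*

*Proof.* We induct on $|R|$. If no face is live, then $\Phi(s)=0$. Otherwise choose $\tau\in R$ as follows.

1. If $s$ is favourable, take a cofacet of a witness. Then $b(\tau)=k$.
2. If $s$ is not favourable but has a free face, take the cofacet of a free face with the fewest vertices.
3. Otherwise take an inclusion-maximal member of $R$.

In each case no free face has fewer than $|\tau|-1$ vertices, and
$$\lambda(s)-b(\tau)\ge\Phi(s)-(k+1).\tag{4}$$
If $\tau$ has a free facet, the claim follows from Lemma 3, (4) and induction.

If it has none, we are in case 1 or 3, so $\tau$ is not live. Removing $\tau$ then kills nothing. A witness used in case 1 remains a witness, because only facets of $\tau$ can become free. So $\Phi(s-\tau)\ge\Phi(s)$. The claim follows from (2) with $x=\tau$, Lemma 2, (4) and induction. ∎

The state $s=(\emptyset,\Delta)$ has $X(s)=\mathcal M(\Delta)$ and $\lambda(s)=p_k(\Delta)$. This proves the inequality in Theorem A.

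## 3. Sharpness in Theorem A

We use the standard way of detecting a cross-polytope inside a complex.

**Lemma 5.** *Let $M=\{e_1,\dots,e_m\}$, $m\geq1$, be a simplex of a complex $X$, with link $L$. Suppose there are further distinct vertices $e_1',\dots,e_m'$ such that $X$ contains the join*
$$Y=\{e_1,e_1'\}*\dots*\{e_m,e_m'\}*L,$$
*where each $\{e_i,e_i'\}$ is a 0-sphere. Then $Y=\Sigma^mL$ is a homotopy retract of $X$. In particular, if $M$ is maximal, then $\eta(X)\le m$.*

*Proof.* Let $X_0$ consist of the simplices not containing $M$. The complex $Y\cap X_0$ is the join of $L$ with a sphere minus one open top simplex, so it is contractible. Also $Y/(Y\cap X_0)=X/X_0$. Hence the composite $Y\to X\to X/X_0$ is a homotopy equivalence. ∎

A *whisker* at a face $\rho$ is a new simplex $\rho\cup a$, where $a$ is a new vertex. Its *main pair* is $(\rho,\rho\cup a)$. Its *spare pair* is $(\rho',\rho\cup a)$ for some facet $\rho'$ containing $a$.

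Suppose the facets containing $a$ have no other cofacets. Then the main pair has no outgoing arrow, and the spare pair has no incoming arrow. So neither lies on a cycle.

Fix $r\ge1$. Among the $(r+1)$-subsets of $\mathbb Z/n$, take those with a most frequent sum, as in [GS]. There are $t\ge\binom n{r+1}/n$ of them, and no two share a facet. Start with the complex they generate. For $j=r-2,r-3,\dots,0$ in turn, attach a whisker to every $j$-face present at the start of that stage. This adds $O(n^{r-1})$ whiskers. Call the result $\Delta$.

Let $M$ consist of the main pairs of all whiskers, together with one pair $(\sigma,\tau)$ for each $r$-face $\tau$. As a spare for $(\sigma,\tau)$, pair $\tau$ with another facet. Any replacement of pairs by their spares gives an acyclic matching. Indeed, whisker pairs lie on no cycle, and there are no arrows in the top dimension.

The matching $M$ is maximal. All $r$-faces are matched. A non-maximal $j$-face with $j\le r-2$ either existed before stage $j$, and so is matched, or was created in stage $j$, and so its only cofacet is matched.

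By Lemma 5, $\eta(\mathcal M(\Delta))\le t+O(n^{r-1})=(1+o(1))t$. Since $p(\Delta)\ge(r+1)t$, this completes the proof of Theorem A. ∎

## 4. The counterexamples

We construct a complex with a positive proportion of all possible $r$-faces, carrying a small maximal acyclic matching in the top dimension. Whiskers would increase $d(\Delta)$ too much, so we first need another way to turn maximality into homology.

### 4.1 From maximal matchings to homology

Call an acyclic matching *$r$-maximal* if all its upper ends have dimension $r$ and it is inclusion-maximal among such acyclic matchings.

**Lemma 6.** *Let $r\ge1$, and let $M$ be an $r$-maximal matching on a complex $K$ of dimension at most $r$. There is a complex $K'$, obtained from $K$ by*

* *deleting some upper ends of $M$, and*
* *adding at most $r-1$ new vertices and some faces of dimension less than $r$, each containing a new vertex,*

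*such that $\tilde H_i(\mathcal M(K'))\ne0$ for some $i$ with $i+1\le|M|+f$. Here $f$ is the number of faces of $K'$ of dimension at most $r-2$.*

*Proof.* We induct on $r$. Let $L$ be the $(r-1)$-skeleton of $K$ with the lower ends of $M$ removed. We first enlarge $L$, by additions of the permitted kind, to a complex $L'$ such that $\mathcal M(L')$ has nonzero reduced homology.

For $r=1$ take $L'=L$, whose Morse complex is empty. For $r\ge2$, add to $L$ a cone with new apex $a$ over its $(r-2)$-skeleton. The pairs $(\rho,\rho\cup a)$, for the $(r-2)$-faces $\rho$ of $L$, have no arrows between them. They use every new $(r-1)$-face and every facet of an old one, so they form an $(r-1)$-maximal matching. The inductive hypothesis now gives $L'$. It deletes only faces containing $a$.

Arrows preserve dimension, and $M$ is $r$-maximal. So the link of $M$ in $\mathcal M(K\cup L')$ is exactly $\mathcal M(L')$. This link has nonzero reduced homology in some degree $j$. We have $j+1\le f$, because all lower ends of pairs in $L'$ have dimension at most $r-2$.

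We now remove the pairs of $M$ from the link condition one at a time. Suppose a nonempty $N\subseteq M$ has a link with $\tilde H_j\ne0$ in $\mathcal M(J)$, where $J$ is the current complex. Choose $e=(\sigma,\tau)\in N$. Since $\tau$ is a maximal face, $J\setminus\{\tau\}$ is a complex.

Let $Y$ and $Y_0$ be the links of $N\setminus\{e\}$ in $\mathcal M(J)$ and $\mathcal M(J\setminus\{\tau\})$. A matching uses $\tau$ at most once, so
$$H_{j+1}(Y,Y_0)=\bigoplus_{e'\in Y,\ e'\text{ uses }\tau}\tilde H_j(\operatorname{lk}_Ye')\neq0 .$$
By the long exact sequence, $\tilde H_{j+1}(Y)\ne0$ or $\tilde H_j(Y_0)\ne0$. Keep $\tau$ in the first case and delete it otherwise. Continue with $N\setminus\{e\}$.

After $|M|$ steps $N$ is empty, and the degree has increased by at most $|M|$. ∎

### 4.2 Strips and bridges

Fix $r\ge2$. The *strip* on distinct vertices $z_1,\dots,z_\ell$ is the matching
$$\big(\{z_i,\dots,z_{i+r-1}\},\ \{z_i,\dots,z_{i+r}\}\big),\qquad 1\le i\le \ell-r .$$
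Its arrows form a directed path.

An *exit* is a facet of an upper end obtained by deleting a vertex other than its first or last. Exits are not lower ends of the strip. A sufficiently long strip has any prescribed number of pairwise disjoint exits, all disjoint from $\{z_1,\dots,z_r\}$.

For disjoint $r$-sets $x$ and $y$, a *bridge from $x$ to $y$* is the strip on the vertices of $x$ followed by those of $y$. Its first lower end is $x$, and $y$ is a facet of its last upper end.

### 4.3 The construction

Let $n$ be large. Implied constants depend only on $r$. Put
$$\beta=\frac2{r+1},\qquad w=\lfloor\beta n\rfloor,\qquad q=n+w+1 .$$
Let $c\in\mathbb Z/q$, to be chosen later. For $x\subseteq[n]=\{1,\dots,n\}$, put $\psi(x)=\big(\sum_{v\in x}v\big)-c\in\mathbb Z/q$. Define
$$A=\Big\{\sigma\in\tbinom{[n]}r:\psi(\sigma)\in\{1,\dots,w\}\Big\},\qquad
T=\Big\{\tau\in\tbinom{[n]}{r+1}:\psi(\tau)\in\{0,1\}\Big\}.$$
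Make $T$ a graph by joining sets that share a facet. It has three properties.

**(i)** *No facet of a member of $T$ lies in $A$.* Such a facet has $\psi\in\{-n,\dots,0\}$.

**(ii)** *Each $r$-set lies in at most two members of $T$.* There is at most one for each value of $\psi$, since $n<q$.

**(iii)** *The graph $T$ has at most $r+1$ components.* Each member has integer sum $m$ or $m+1$, for one of the $r+1$ integers $m\equiv c$ in $[0,(r+1)q)$. Let $x\ne y$ have the same $m$, and list both in increasing order.

* If $x$ has sum $m$, increase $x_i$ by one at the largest $i$ with $x_i<y_i$.
* If $x$ has sum $m+1$, decrease $x_i$ by one at the smallest $i$ with $x_i>y_i$.

The result is a neighbour of $x$ in $T$, has the same $m$, and is closer to $y$ in $\ell^1$-distance. So $x$ and $y$ lie in the same component.

Choose a rooted spanning tree in each component, and let $T'$ be the set of non-roots. Let $y_1,\dots,y_u$ be the facets that roots share with their children. By (ii) and (iii), $u\le(r+1)^2$.

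Take new vertices $a_1,\dots,a_\ell$, with $\ell=O(1)$, and put $H_j=\{a_1,\dots,a_j\}$. We choose $\ell$ so that the strip on these vertices has pairwise disjoint exits $x_1,\dots,x_u$, all disjoint from $H_r$. Let $M$ be the union of the following four sets of pairs.

* $M_1$ consists of the pairs $(\rho\cup H_j,\ \rho\cup H_{j+1})$ for $0\le j<r$. For $j=0$, $\rho$ ranges over $A$. For $j\ge1$, it ranges over $\binom{[n]}{r-j}$.
* $M_2$ is the strip on $a_1,\dots,a_\ell$.
* $M_3$ consists of a bridge from $x_i$ to $y_i$ for each $i$.
* $M_4$ pairs each $\tau\in T'$ with the facet it shares with its parent.

Let $G$ be the family of $(r+1)$-subsets of $[n]$ such that

* at least one facet lies in $A$, and
* every facet not in $A$ is a facet of a member of $T'$.

Let $K$ be the complex generated by $G$ and the upper ends of $M$.

**Lemma 7.** *The set $M$ is an $r$-maximal acyclic matching on $K$.*

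*Proof.* The new vertices contained in the ends of the pairs are as follows.

| | in a lower end | in an upper end |
|---|---|---|
| $M_1$ | $H_j$, with $j<r$ | $H_{j+1}$ |
| $M_2$ | $r$ consecutive vertices | $r+1$ consecutive vertices |
| $M_3$ | a nonempty subset of $x_i$ | a nonempty subset of $x_i$ |
| $M_4$ | none | none |

Together with (i) and (ii), this shows that $M$ is a matching, and that its arrows are exactly the following.

* A pair of $M_1$ with index $j<r-1$ points to pairs with index $j+1$. A pair with index $r-1$ points to the first pair of $M_2$.
* Pairs of $M_2$ point forward along the strip, and into the bridges at the exits.
* Pairs of $M_3$ point forward along their bridge. The last pair of the $i$th bridge points to the pair of $M_4$ with lower end $y_i$.
* Pairs of $M_4$ point from parents to children.

So $M$ is acyclic. Moreover, **every pair with lower end in $A$ has a directed path to every pair of $M_4$.**

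Suppose a pair $(\sigma,\tau)$ with $\dim\tau=r$ is disjoint from $M$. Then $\tau\in G$ and $\sigma\notin A$. Since $\tau$ has a facet in $A$, the new pair points to a pair with lower end in $A$. Since $\sigma$ is a facet of a member of $T'$, some pair of $M_4$ points to the new pair. Adding it therefore creates a cycle. ∎

Let $\Delta$ be the complex $K'$ given by Lemma 6. It contains $G$ and has $n+O(1)$ vertices. Degrees in a Hasse diagram are at most the number of vertices of the complex. Hence, for a constant $C=C(r)>0$,
$$\eta(\mathcal M(\Delta))\le|A|+|T|+Cn^{r-1},\qquad h(\Delta)\ge(r+1)|G|,\qquad d(\Delta)\le n+C.\tag{5}$$

### 4.4 Counting

Choose $c$ uniformly at random, and put $Q=\binom n{r+1}/q$, which has order $n^r$. Then
$$\mathbb E\big(|A|+|T|+Cn^{r-1}\big)=\frac wq\binom nr+2Q+Cn^{r-1}=(4+o(1))Q.\tag{6}$$

A fixed $(r+1)$-set $\tau$ has a facet in $A$ exactly when $\psi(\tau)$ lies in the sumset $\tau+\{1,\dots,w\}$. Let $g_1,\dots,g_r$ be the differences between consecutive elements of $\tau$. The sumset consists of $w+\sum_i\min(g_i,w)$ distinct residues.

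The proportion of sets $\tau$ with $g_i>j$ is $\binom{n-j}{r+1}/\binom n{r+1}$. So the average size of the sumset is $(\gamma+o(1))n$, where
$$\gamma=\beta+r\int_0^\beta(1-t)^{r+1}\,dt=\beta+\frac r{r+2}\big(1-(1-\beta)^{r+2}\big).$$

The second condition defining $G$ excludes few sets. An $r$-set $\sigma\notin A$ has $\psi(\sigma)=-v$ for some $0\le v\le n$. It is then a facet of $\sigma\cup v\in T$ unless $v\in\sigma\cup\{0\}$. For fixed $\sigma$, this exception has probability at most $(r+1)/q$. Discarding the roots of $T$ affects only $O(n)$ further sets $\tau$. In expectation, the condition thus excludes $O(n^r)$ sets, and
$$\mathbb E|G|=(\gamma+o(1))\,nQ.\tag{7}$$

By (6) and (7), some $c$ satisfies
$$|A|+|T|+Cn^{r-1}\le\frac{4+o(1)}{\gamma n}\,|G| .$$
For this $c$ we have $|G|\to\infty$, so $\Delta$ is arbitrarily large and has dimension $r$. By (5),
$$\eta(\mathcal M(\Delta))\le\frac{4+o(1)}{(r+1)\gamma}\cdot\frac{h(\Delta)}{d(\Delta)} .$$

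Finally, $(1-\beta)^{r+2}<e^{-2}$ and $r(r+1)/(r+2)>r-1$. Therefore
$$(r+1)\gamma>2+(r-1)(1-e^{-2})>2+0.864\,(r-1).$$
The right side exceeds $\frac45(r+1)$ for all $r\ge2$, and exceeds $8$ for all $r\ge8$. This proves Theorem B. ∎

## 5. The simplex

The lower bounds in Theorem C follow from Theorem A. For the first, take $k=n$. For the second, take $k=\lceil n/2+n^{2/3}\rceil$, so that $p_k(\Delta^n)=(1-o(1))2^{n+1}$.

A matching on $\Delta^n$ has at most $2^n-1$ pairs. For the upper bound it therefore suffices to show that $\mathcal M(\Delta^n)$ is not contractible. We use the fixed-point method familiar from evasiveness [KSS].

Partition the $n+1$ vertices into blocks of size two, with one block of size three if $n+1$ is odd. Let $P$ be the 2-group generated by the transpositions of the two-element blocks. Let $g$ be a 3-cycle on the three-element block, or the identity if there is no such block.

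Suppose $\mathcal M(\Delta^n)$ is contractible. Smith's theorem says that a finite 2-group acting simplicially on a finite $\mathbb F_2$-acyclic complex has an $\mathbb F_2$-acyclic fixed set [B, Chapter III]. So the fixed set of $P$ is nonempty and rationally acyclic. It is preserved by $g$, which has a fixed point on it by the Lefschetz theorem. Thus some nonempty acyclic matching is invariant under both $P$ and $g$.

Take a pair $(\sigma,\sigma\cup v)$ in this matching, and let $Z$ be the block containing $v$.

* If $\sigma\cap Z=\emptyset$, permuting $Z$ gives a second pair with the same lower end.
* If $Z\subseteq\sigma\cup v$, permuting $Z$ gives a second pair with the same upper end.
* Otherwise $|Z|=3$ and $|\sigma\cap Z|=1$. The three images of the pair under powers of $g$ then form a directed cycle.

Each case is a contradiction. This proves Theorem C. ∎

## 6. Universality

We prove Theorem D. After barycentric subdivision, $K$ is the complex of independent sets of a graph $\Gamma$. We use strips and bridges with $r=2$.

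For each vertex $v$ of $\Gamma$, take a long strip on its own vertex set, with first pair $f_v=(\sigma_v,\tau_v)$. Choose pairwise disjoint exits $x_{vw}$, one for each neighbour $w$ of $v$, all disjoint from $\sigma_v$. Add a bridge from $x_{vw}$ to $\sigma_w$ for each of them.

These strips and bridges form a matching $N$. Let $N_0$ be $N$ without the pairs $f_v$. The arrows of $N$ run along strips, from strips into bridges, along bridges, and from the end of a bridge to the corresponding $f_w$. Hence
$$N_0\cup\{f_v:v\in I\}\text{ is acyclic}\iff I\text{ is independent in }\Gamma.\tag{8}$$

Enlarge the complex generated by the upper ends of $N$ in three steps.

1. For each $(\sigma,\tau)\in N_0$, attach a triangle $\sigma\cup b_\sigma$ with a new vertex $b_\sigma$. Take $(\sigma,\sigma\cup b_\sigma)$ as the spare of $(\sigma,\tau)$.
2. Attach a whisker to every edge now present that is not a lower end of $N$.
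3. Attach a whisker to every vertex now present.

Call the result $\Delta$. Let $M$ consist of $N_0$ and the main pairs of all whiskers. The only pairs disjoint from $M$ are the $f_v$. By (8), the link of $M$ in $\mathcal M(\Delta)$ is $K$.

Whisker pairs lie on no cycle. The spares from step 1 point only to whisker pairs, so they lie on no cycle either. Replacing pairs of $M$ by their spares therefore never creates a cycle. By Lemma 5, $\Sigma^{|M|}K$ is a homotopy retract of $\mathcal M(\Delta)$. Taking $K$ to be a Moore space gives the statement about homology. ∎

## 7. What remains open

We do not decide whether the original Scoville–Zaremsky inequality holds in dimensions $2\le r\le7$. For the simplex, Theorem C gives the exact exponential growth rate of the connectivity, but leaves a factor of order $n$ between the bounds.
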